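\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{Large time behaviour to all orders in $N$-dimensional Fisher-KPP equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $\partial_tu=\Delta u+f(u)$ in $\RR^N$, with a Fisher-KPP nonlinearity that need not be concave. We give a necessary and sufficient condition on the initial datum for $u$ to approach $U\big(|x|-2t+\frac{N+2}2\ln t+s^\infty(x/|x|)\big)$, where $U$ is the critical wave. For smooth $f$ and rapidly decaying data, we prove that $s^\infty$ is $C^\infty$ and that the position and the shape of the front have complete asymptotic expansions in powers of $t^{-1/2}$ and $t^{-1}\ln t$. The first two vanishing terms of the position are computed. This extends a result of Roquejoffre, Rossi and Roussier-Michon and, in dimension one, proves the expansion predicted by Graham.
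\end{abstract}

\section{Introduction}\label{s1}

This paper describes, as $t\to+\infty$, the solution of
\begin{equation}\label{KPP}
\partial_tu=\Delta u+f(u)\quad(t>0,\ x\in\RR^N),\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $N\ge1$, and $u_0:\RR^N\to[0,1]$ is measurable and not zero almost everywhere. Throughout, we assume that
\begin{equation}\label{F}
f\in C^2([0,1]),\quad f(0)=f(1)=0,\quad f>0\hbox{ on }(0,1),\quad f'(0)=1,\quad f'(1)<0,
\end{equation}
and that there is a wave $U:\RR\to(0,1)$ such that
\begin{equation}\label{W}
U''+2U'+f(U)=0,\qquad U(-\infty)=1,\qquad U(z)\sim ze^{-z}\ \hbox{ as }z\to+\infty .
\end{equation}
It is classical that \eqref{W} holds under the KPP condition $f(u)\le u$, in particular for $f(u)=u-u^2$. It also holds for some nonlinearities that violate this condition, see \cite{Gi}. By Aronson and Weinberger \cite{AW}, $u\to1$ locally uniformly. We want to locate the transition from $1$ to $0$, and we set
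$$
k=\frac{N+2}2,\qquad m(t)=2t-k\ln t .
$$

We first recall the one-dimensional theory. Convergence in shape to $U$ goes back to \cite{KPP}. Bramson \cite{Br} proved that the front sits at $2t-\frac32\ln t+x_\infty+o(1)$ when $\int^{+\infty}ye^yu_0(y)dy$ is finite. PDE proofs for step-like data are in \cite{HNRR,NRR1}, and non-KPP nonlinearities are treated in \cite{AS,Gi}. The next term, $-3\sqrt\pi/\sqrt t$, was found by Ebert and van Saarloos \cite{ES} and justified by Nolen, Roquejoffre and Ryzhik \cite{NRR2}. It is followed by $\frac98(5-6\ln2)\frac{\ln t}t$, found by Berestycki, Brunet and Derrida \cite{BBD} and justified by Graham \cite{Gra}. Graham's theorem has an error $O(t^{-3/2+\e})$. Beyond that order he predicted, by formal arguments, a complete expansion whose leading logarithmic terms do not depend on $u_0$.

Less is known when $N\ge2$. For compactly supported data, G\"artner \cite{Ga} placed the level sets at $|x|=m(t)+O(1)$; see also Ducrot \cite{D}. Roquejoffre, Rossi and Roussier-Michon \cite{RRR} proved, for such data and $f(u)=u-u^2$, that
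\begin{equation}\label{conv}
u(t,x)=U\Big(|x|-m(t)+s^\infty\Big(\frac x{|x|}\Big)\Big)+o(1)\quad\hbox{uniformly in }x\neq0,
\end{equation}
with $s^\infty$ Lipschitz. They indicated the extension to concave $f$, and left open both the nonconcave case and the higher order terms. Recently, Liang and Zhen \cite{LZ} proved eventual log-concavity in the logistic case. They bound the angular Hessian of the radius of a level set from above by $C\ln t$, the shift $s^\infty$ still being known only to be Lipschitz.

Our first result identifies the data for which \eqref{conv} holds. Define
$$
M(\theta)=\int_{\RR^N}(1+|y|)\,e^{y\cdot\theta}u_0(y)\,dy\in(0,+\infty],\qquad\theta\in\Sp .
$$

\begin{thm}\label{thm1}
Assume \eqref{F} and \eqref{W}.
\begin{enumerate}
\item If $M$ is bounded, each level set $\{u(t,\cdot)=h\}$, $0<h<1$, lies in $\{|x|=m(t)+O(1)\}$. Moreover, there is a bounded function $s^\infty$ such that, for every $\theta\in\Sp$,
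$$
\lim_{t\to+\infty}\ \sup_{r>0}\big|u(t,r\theta)-U(r-m(t)+s^\infty(\theta))\big|=0 .
$$
\item If $M$ is not bounded, then $\sup_\theta\liminf_{t\to+\infty}u(t,(m(t)+L)\theta)=1$ for every $L\in\RR$.
\item Property \eqref{conv} holds for some $s^\infty:\Sp\to\RR$ if and only if $M$ is finite and continuous. In that case $s^\infty$ is continuous.
\end{enumerate}
\end{thm}

For instance, if $u_0\asymp|x|^{-a}e^{-|x|}$ at infinity, \eqref{conv} holds exactly when $a>(N+3)/2$. Our main result replaces the $o(1)$ in \eqref{conv} by a complete expansion.

\begin{thm}\label{thm2}
Assume moreover that $f\in C^\infty([0,1])$ and that $u_0(x)=O(|x|^{-n}e^{-|x|})$ for every $n$. Then $s^\infty\in C^\infty(\Sp)$. There are smooth functions $\sigma_{ij}(\Theta)$ and $U_{ij}(\zeta,\Theta)$, $i,j\ge0$, with $\sigma_{00}=s^\infty$ and $U_{ij}(0,\Theta)=0$, such that the following holds for every integer $n\ge0$. If $\Theta=x/|x|$ and
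$$
\zeta=|x|-m(t)+\sum_{i+2j\le n}\sigma_{ij}(\Theta)\,t^{-i/2}\Big(\frac{\ln t}t\Big)^j,
$$
then, uniformly in $x\ne0$,
\begin{equation}\label{expansion}
u(t,x)=U(\zeta)+\frac1t\sum_{i+2j\le n-2}U_{ij}(\zeta,\Theta)\,t^{-i/2}\Big(\frac{\ln t}t\Big)^j+o(t^{-n/2}).
\end{equation}
For $i\in\{0,1\}$, the $\sigma_{ij}$ other than $\sigma_{00}$ are constants depending only on $N$, and the $U_{ij}$ are functions of $\zeta$ determined by $N$ and $f$. In particular,
$$
\sigma_{10}=(N+2)\sqrt\pi,\qquad-\sigma_{01}=b_N:=\frac{N+2}8\big(4N+11-6(N+2)\ln2\big).
$$
\end{thm}

\begin{cor}\label{cor}
In the setting of Theorem \ref{thm2}, let $0<h<1$. For large $t$, the set $\{u(t,\cdot)=h\}$ is a smooth graph $|x|=R_h(t,\Theta)$ and, in $C^n(\Sp)$ for every $n$,
$$
R_h=2t-\frac{N+2}2\ln t+U^{-1}(h)-s^\infty(\Theta)-\frac{(N+2)\sqrt\pi}{\sqrt t}+b_N\frac{\ln t}t+O\Big(\frac1t\Big).
$$
\end{cor}

For $N=1$ we recover the constants $3\sqrt\pi$ and $\frac98(5-6\ln2)$. The proof also covers step-like data (Section \ref{s7}), so it establishes Graham's prediction. For $N\ge2$, the corollary shows that all principal curvatures of the level sets equal $1/m(t)+O(t^{-2})$, which sharpens the lower bound $(1-Ct^{-1}\ln t)/(2t)$ of \cite{LZ}.

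Section \ref{s2} sets up the equations and explains the method. Theorem \ref{thm1} is proved in Sections \ref{s3} and \ref{s4}, and Theorem \ref{thm2} in Sections \ref{s5} and \ref{s6}.

\section{Preliminary transformations, method of proof}\label{s2}

We extend $f$ to $\RR$ with the same regularity and bounded derivatives. We set $g(u)=u-f(u)$, so that $|g(u)|\le Cu^2$. If $G_t$ is the heat kernel, then
\begin{equation}\label{heat}
G_t*u_0\le u(t,\cdot)\le e^{Ct}G_t*u_0 .
\end{equation}
\begin{enumerate}
\item \emph{The moving frame.} We write $r=|x|$, $\Theta=x/|x|$ and $z=r-m(t)$. When $N=1$, angular derivatives are zero by convention. We fix $\delta=1/10$ and the weights
$$
p(z)=(1+z_+)e^{-z_+},\qquad\omega(z)=(1+z_+)^{-4}p(z).
$$
Note that $p^2\le C\omega$ and $p(z+a)\le e^{|a|}p(z)$. The last inequality and Duhamel's formula give, for bounded $w$ and $t^*\ge1$, the implication
\begin{equation}\label{step}
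\left.\begin{array}{l}|w|\le Ap(z)\hbox{ at time }t^*\\ |\partial_tw-\Delta w|\le C_0|w|+Ap(z)\end{array}\right\}
\ \Longrightarrow\ |w|\le CAp(z)\hbox{ on }[t^*,t^*+1],
\end{equation}
where $C$ depends only on $N$ and $C_0$.

\item \emph{The linearised operator.} Standard ODE arguments show that $\psi:=-U'>0$, that $U\asymp p$ and that $|U'|+|U''|\le Cp$. At $+\infty$ we have $e^zU=z+K+O(e^{-z/2})$ for some $K\in\RR$. At $-\infty$ we have $\psi\sim ce^{\nu z}$, where $\nu>0$ and $\nu^2+2\nu=-f'(1)$. These asymptotics may be differentiated. The operator $L_0=-\partial_{zz}-2\partial_z-f'(U)$ satisfies
\begin{equation}\label{fact}
L_0(\psi\varphi)=-\frac{(e^{2z}\psi^2\varphi')'}{e^{2z}\psi}.
\end{equation}

\item \emph{The half-spaces.} For $\theta\in\Sp$ and a function $w(t,x)$, set
$$
w^\theta(t,y)=e^{y_1}w(t,y+2t\theta),\qquad y_1:=y\cdot\theta .
$$
If $\partial_tw-\Delta w-w=F$, then $\partial_tw^\theta-\Delta w^\theta=F^\theta$. The Dirichlet heat kernel of $\{y_1>0\}$ is
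\begin{equation}\label{kernel}
\KK_t(y,\eta)=G_t(y-\eta)\big(1-e^{-y_1\eta_1/t}\big)\le c_Nt^{-k}y_1\eta_1e^{-|y-\eta|^2/4t},
\end{equation}
where $c_N=(4\pi)^{-N/2}$. Its Poisson kernel is $\partial_{\eta_1}\KK_t=\frac{y_1}tG_t(y-\eta)$, for $\eta_1=0$.
\end{enumerate}

Near the front, the following function replaces the concavity of $f$.

\begin{lm}\label{lH}
There is $H\in C^2(\RR)$, constant near $-\infty$, with $H\asymp p$, $|H'|+|H''|\le Cp$ and $L_0H\ge\omega$.
\end{lm}
\pf By \eqref{fact}, the function
$$
H_0(z)=\psi(z)\Big(1+\int_z^{+\infty}\frac1{e^{2y}\psi(y)^2}\int_{-\infty}^ye^{2x}\psi(x)\omega(x)\,dx\,dy\Big)
$$
solves $L_0H_0=\omega$. The inner integral is bounded and $e^{2y}\psi^2\sim y^2$ at $+\infty$, so $H_0$ has the required bounds there. At $-\infty$, the asymptotics of $\psi$ give $H_0\to-1/f'(1)$ and $H_0'\to0$, whence $H_0''\to0$. Using a cut-off far enough to the left, we make $H_0$ constant near $-\infty$ while keeping $L_0H_0\ge\omega/2$. We then multiply by $2$.\qed

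Let $\sigma(t,\Theta)$ be smooth, with
\begin{equation}\label{sigma}
|\sigma|\le C,\qquad|\partial_t\sigma|\le Ct^{-2/3},\qquad|\nabla_\Theta\sigma|^2+|\Delta_\Theta\sigma|\le Ct^{4/3}.
\end{equation}
For $Y=U$ or $H$ and $|z|\le t^\delta$, a computation in polar coordinates gives
\begin{equation}\label{comp}
(\partial_t-\Delta)\big[Y(z+\sigma)\big]=-(Y''+2Y')(z+\sigma)+O(t^{-2/3}p(z)).
\end{equation}
The error is $o(\omega(z+\sigma))$ as $t\to+\infty$, because $4\delta<2/3$. For $Y=H$ and large $t$, \eqref{comp} holds in the whole ball $\{z\le t^\delta\}$. Since $f(U\pm\e H)=f(U)\pm\e f'(U)H+O(\e^2\omega)$, we obtain the next lemma.

\begin{lm}\label{lbar}
There is $\e_0>0$ such that, for $0<\e\le\e_0$, the functions $(U+\e H)(z+\sigma)$ and $(U-\e H)(z+\sigma)$ are respectively a supersolution and a subsolution of \eqref{KPP} in $\{|z|\le t^\delta,\ t\ge T\}$. The time $T$ depends only on $N$, $f$, $\e$ and the constant in \eqref{sigma}.
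\end{lm}

Let us describe the method. As in \cite{HNRR,NRR1,RRR}, the solution is governed by a Dirichlet heat equation ahead of the front, and the information is carried back to the front from $z=t^\delta$. For Theorem \ref{thm1} we pose the heat equation in the half-spaces $\{x\cdot\theta>2t\}$. There the transverse diffusion is solved exactly, so no angular estimate is needed. The way back uses Lemma \ref{lbar} with a sliding shift, in the spirit of Fife and McLeod \cite{FML}. The same two tools then bound all angular derivatives of $u$.

For Theorem \ref{thm2} we construct matched formal solutions, following the one-dimensional scheme of \cite{ES,NRR2,Gra}. They contain one free function of $\Theta$ for each Dirichlet eigenvalue. We choose these functions by an iteration which gains a fixed power of $t$ at each step.

\section{Estimates in the diffusive zone}\label{s3}

\subsection{The linear problem}

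\begin{lm}\label{lhalf}
Let $w$ be a classical solution of $\partial_tw-\Delta w-w=F$ on $[T,T')\times\RR^N$, with $T\ge1$, $|w|\le Ap(z)$ and $|F|\le Ap(z)^2$. Assume that $\bar Z(\theta):=\int_{\eta_1>0}\eta_1|w^\theta(T,\eta)|d\eta$ is finite.
\begin{enumerate}
\item For $x=r\theta$ with $r\ge2t$, and $C$ depending only on $N$,
$$
e^z|w(t,x)|\le c_N\Big(\frac t{t-T}\Big)^k\bar Z(\theta)\,z+CA\big(T^{-1/3}z+\ln(1+t)\big).
$$
\item Let $T=1$ and $T'=+\infty$. As $t\to+\infty$ with $z=t^\delta$ and $|\Theta-\theta|\le t^{-2/3}$, the ratio $e^zw/z$ tends to
\begin{equation}\label{Lambda}
\Lambda_\theta[w]=c_N\int_{\eta_1>0}\eta_1w^\theta(1,\eta)d\eta+c_N\int_1^\infty\!\Big(\int_{\eta_1=0}w^\theta(\tau,\cdot)+\int_{\eta_1>0}\eta_1F^\theta(\tau,\cdot)\Big)d\tau .
\end{equation}
The second term is continuous in $\theta$. The limit is uniform in $\theta$ if the integrals $\bar Z(\theta)$ converge uniformly.
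\item If, in addition, $e^{|x|}w(1,x)$ is rapidly decreasing, then for all $n$ and $t\ge2$,
$$
|w|\le C_np_n,\qquad\hbox{where }p_n:=p(z)\big(1+z_+/\sqrt t\big)^{-n}.
$$
\end{enumerate}
\end{lm}
\pf Let $x=y+2t\theta$ with $y_1\ge0$. Then $z=y_1+k\ln t+d$, where $d=|x|-x\cdot\theta\ge0$. Moreover
$$
y_1+d\ge\sqrt{4t^2+|y|^2}-2t\ge\frac{|y|}{5\sqrt t}-1 .
$$
Since $e^{y_1-z}=t^{-k}e^{-d}$ and $k\ge3/2$, there is $c>0$ such that
\begin{equation}\label{data}
|w^\theta|\le CAt^{-k}\ln(1+t)e^{-c|y|/\sqrt t}\ \hbox{ if }y_1=0,\qquad|F^\theta|\le CAt^{-k-1}e^{-c|y|/\sqrt t}\ \hbox{ if }y_1\geq0 .
\end{equation}
Therefore
\begin{equation}\label{flux}
\int_{\eta_1=0}|w^\theta(\tau,\cdot)|+\int_{\eta_1>0}\eta_1|F^\theta(\tau,\cdot)|\le CA\tau^{-3/2}\ln(1+\tau).
\end{equation}
The function $w^\theta$ grows at most linearly, so it is given by
\begin{equation}\label{rep}
w^\theta(t,y)=\int_{\eta_1>0}\KK_{t-T}\,w^\theta(T,\cdot)+\int_T^t\Big(\int_{\eta_1=0}\partial_{\eta_1}\KK_{t-\tau}\,w^\theta(\tau,\cdot)+\int_{\eta_1>0}\KK_{t-\tau}F^\theta(\tau,\cdot)\Big)d\tau .
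\end{equation}
By \eqref{kernel} and \eqref{flux}, the times $\tau\le t/2$ contribute at most $CAt^{-k}T^{-1/3}y_1$. By \eqref{data} and the maximum principle, the times $\tau\ge t/2$ contribute at most $CAt^{-k}\ln(1+t)$. As $e^zw=t^ke^dw^\theta$, taking $d=0$ proves item 1.

In the regime of item 2 we have $d\to0$, $y_1\sim z$ and $|y|=o(\sqrt t)$. Hence $t^k\KK_{t-\tau}/y_1\to c_N\eta_1$ and $t^k\partial_{\eta_1}\KK_{t-\tau}/y_1\to c_N$, locally uniformly in $(\tau,\eta)$. The times $\tau\ge t/2$ are negligible. The limit, its uniformity and the continuity statement follow from \eqref{data} and \eqref{flux} by dominated convergence.

For item 3, keep the Gaussian factor of the kernels and use
$$
e^{-|y-\eta|^2/4(t-\tau)}\le C_ne^{-|y-\eta|^2/8(t-\tau)}\big(1+|y|/\sqrt t\big)^{-n}\big(1+|\eta|/\sqrt t\big)^n .
$$
The last factor is absorbed by \eqref{data} and by the decay of $w^\theta(1,\cdot)$. The bounds of item 1 thus gain the factor $(1+|y|/\sqrt t)^{-n}$. For $r\le2t$ there is nothing to prove.\qed

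\subsection{Upper and lower bounds}

For $h\ge0$, let $\|h\|=\sup_\theta\int(1+|y|)e^{y\cdot\theta}h(y)dy$, so that $\|u_0\|=\sup M$.

\begin{prop}\label{pup}
If $\|u_0\|\le A$, then $u\le C_Ap(z)$ for $t\ge1$, where $C_A$ depends only on $A$, $N$ and $f$.
\end{prop}
\pf We have $G_t(x-y)\le(4\pi t)^{-N/2}e^{t-(x-y)\cdot\Theta}$. With \eqref{heat}, this gives $u\le CAe^{-|x|}$ for $1\le t\le2$. Also $\|u(1,\cdot)\|\le CA$. Let $L$ be large, and set $\tilde u(t,x)=u(t-L+1,x)$ and $\bar U=U+\e_0H$. We claim that $\tilde u\le\bar U(z)$ for $t\ge L$.

Since $\bar U\ge1$ near $-\infty$, the claim holds on $[L,L+1]$ when $L$ is large. Suppose that it holds on $[L,t^*]$, with $t^*\ge L+1$. By \eqref{step}, $\tilde u\le Cp(z)$ on $[L,t^*+1]$, with $C$ independent of $L$ and $t^*$. Apply Lemma \ref{lhalf} with $T=L$ and $F=-g(\tilde u)$. Here $\bar Z\le CAe^{-2L}$. For $L+1\le t\le t^*+1$ and $z\ge t^\delta$, we get
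$$
e^z\tilde u\le C\big(AL^ke^{-2L}+L^{-1/3}+t^{-\delta}\ln(1+t)\big)z .
$$
Thus $\tilde u\le\bar U(z)$ in this region, if $L$ is large in terms of $A$, $N$ and $f$. The inequality is trivial for $z\le-t^\delta$, and Lemma \ref{lbar} with $\sigma=0$ extends it to $|z|\le t^\delta$. So the claim holds up to $t^*+1$, and by induction for all times. We conclude because $|m(t+L-1)-m(t)|\le CL$.\qed

When $\|u_0\|<\infty$, Lemma \ref{lhalf} therefore applies to $w=u$ and $F=-g(u)$. We define
\begin{equation}\label{alpha}
\alpha(\theta)=\Lambda_\theta[u],\qquad s^\infty=-\ln\alpha .
\end{equation}

\begin{prop}\label{plow}
Let $\|u_0\|<\infty$. Then $s^\infty$ is bounded, and $u\ge cp(z)$ for $z\le t^\delta$ and large $t$, with $c>0$. Moreover $u\to1$ uniformly as $z\to-\infty$.
\end{prop}
\pf Let $\ell(t)=\sup_{|x|\ge2t}u(t,x)$. By Proposition \ref{pup},
\begin{equation}\label{ell}
\ell(t)\le C_At^{-k}(1+k\ln t)\quad\hbox{for }t\ge1,
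\end{equation}
so $\ell$ is integrable. In $\{y_1>0\}$ we have $\partial_tu^\theta-\Delta u^\theta\ge-C\ell(t)u^\theta$. Hence, for $t>T\geq0$,
$$
u^\theta(t,y)\ge e^{-C\int_0^\infty\ell}\int_{\eta_1>0}\KK_{t-T}(y,\eta)u^\theta(T,\eta)d\eta .
$$
Taking $T=0$ gives
\begin{equation}\label{lowalpha}
\alpha(\theta)\ge c_Ne^{-C\int_0^\infty\ell}\int(y\cdot\theta)_+e^{y\cdot\theta}u_0(y)dy .
\end{equation}
Taking $T=1$, and using that $u(1,\cdot)$ is positive and continuous, gives $u\ge cp(z)$ on $\{z=t^\delta\}$ for large $t$. With Proposition \ref{pup}, this shows that $s^\infty$ is bounded.

In $\{0\le z\le t^\delta\}$, the function $\underline u=\e e^{-z}z^2/(1+z)$ satisfies
$$
\partial_t\underline u-\Delta\underline u-f(\underline u)\le\e e^{-z}\Big(-\frac2{(1+z)^3}+C\frac{1+z}t+C\e z^2e^{-z}\Big)\le0
$$
if $\e$ is small and $t\ge T_0$, with $T_0$ large. For small $\e$, it lies below $u$ on the parabolic boundary. So $u\ge cp(z)$ for $1\le z\le t^\delta$ and $t\ge T_0$.

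Finally, let $\check u$ solve \eqref{KPP} with datum $cp(3)\un_{B_1}$. The function $\check u(\cdot,0)$ is bounded away from $0$, and it tends to $1$ by \cite{AW}. If $m(T_0)+2\le|x|\le m(t)+2$, then $|x|=m(t')+2$ for some $t'\in[T_0,t]$. Thus $u(t,x)\ge\check u(t-t',0)$, and $t-t'\ge(2-z)/2$. The remaining $x$ form a fixed ball, on which $u\to1$ uniformly.\qed

\section{Convergence to the wave}\label{s4}

\noindent{\bf Proof of Theorem \ref{thm1}, item 1.} The location of the level sets follows from Propositions \ref{pup} and \ref{plow}. These propositions also show that it is enough to prove the convergence for $|z|\le t^\delta$.

Fix $\e\in(0,\min(\e_0,1)]$. Choose $L$ such that $U+\e H\ge1$ on $(-\infty,-L]$, and $u\ge\sup_\RR(U-\e H)$ where $z\le-L$. For $z\ge-L$ and $a\ge0$, we have $p(z+a)\le C_L(1+a)e^{-a}p(z)$. So we may fix $\sigma_0>1+\sup|s^\infty|$ such that, for large $t$,
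\begin{equation}\label{trap}
(U-\e H)(z+\sigma_0)\le u\le(U+\e H)(z-\sigma_0)\quad\hbox{for }|z|\le t^\delta .
\end{equation}
Let $\theta\in\Sp$ and let $T$ be large. Take a smooth $\chi:[T/2,T]\times\Sp\to[0,1]$ which vanishes for $t=T/2$ and for $|\Theta-\theta|\ge T^{-2/3}$, and which satisfies $\chi(T,\theta)=1$. We can choose it so that
$$
\sigma^\pm=\mp\sigma_0(1-\chi)+(s^\infty(\theta)\mp\e)\chi
$$
satisfy \eqref{sigma} with a constant independent of $T$ and $\theta$. We claim that
\begin{equation}\label{trap2}
(U-\e H)(z+\sigma^-)\le u\le(U+\e H)(z+\sigma^+)\quad\hbox{for }|z|\le t^\delta,\ T/2\le t\le T .
\end{equation}
By Lemma \ref{lbar}, it suffices to check this on the parabolic boundary. Where $\chi=0$, it is \eqref{trap}. On $z=-t^\delta$, it follows from the choice of $L$. On $z=t^\delta$ and where $\chi>0$, Lemma \ref{lhalf} gives $u\sim\alpha(\theta)ze^{-z}$, while
$$
U(z+s^\infty(\theta)\mp\e)\sim e^{\pm\e}\alpha(\theta)ze^{-z}.
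$$
Since $\sigma^+\le s^\infty(\theta)-\e$ and $\sigma^-\ge s^\infty(\theta)+\e$, the claim follows. At $t=T$ and $\Theta=\theta$, it yields $|u-U(z+s^\infty(\theta))|\le C\e$.\qed

For the other items we need an elementary inequality. If $h\ge0$ vanishes in $B_5$, then
\begin{equation}\label{net}
\|h\|\le C\sup_\theta\int(y\cdot\theta-2)_+e^{y\cdot\theta}h(y)dy .
\end{equation}
Indeed, choose finitely many unit vectors $\theta_i$ with $\max_iy\cdot\theta_i\ge|y|/2$ for all $y$. Given $\theta$ and $|y|\ge5$, let $\theta'$ maximise $y\cdot\theta'$ among $\theta$ and the $\theta_i$. Then $(1+|y|)e^{y\cdot\theta}\le C(y\cdot\theta'-2)_+e^{y\cdot\theta'}$, and \eqref{net} follows.

\medskip
\noindent{\bf Proof of item 2.} Fix $A>0$. For each $R\ge5$, there are $R'>R$ and $c\le1$ such that $\tilde u_0=cu_0\un_{R<|y|<R'}$ satisfies $\|\tilde u_0\|=A$. Let $\tilde u\le u$ be the corresponding solution, with associated functions $\tilde\alpha$ and $\tilde\ell$. We have $\int\tilde u_0\le A/R$, so \eqref{heat} shows that $\tilde\ell(t)\to0$ as $R\to+\infty$, for each $t>0$. The bound \eqref{ell} is independent of $R$, hence $\int_0^\infty\tilde\ell\to0$.

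For large $R$, \eqref{lowalpha} and \eqref{net} now give a direction $\theta$ with $\tilde\alpha(\theta)\ge c_0A$, where $c_0>0$ depends only on $N$. By item 1,
$$
\liminf_{t\to+\infty}u(t,(m(t)+L)\theta)\ge U(L-\ln(c_0A)).
$$
It remains to let $A\to+\infty$.\qed

\noindent{\bf Proof of item 3.} By Dini's theorem, $M$ is finite and continuous if and only if $\|u_0\un_{|y|>R}\|\to0$ as $R\to+\infty$. By \eqref{heat}, this is equivalent to
\begin{equation}\label{tail}
\lim_{R\to+\infty}\|u(1,\cdot)\un_{|x|>R}\|=0 .
\end{equation}
If \eqref{tail} holds, the limit in item 2 of Lemma \ref{lhalf} is uniform in $\theta$. The proof of item 1 is then uniform too, which gives \eqref{conv}.

Conversely, assume \eqref{conv} for some shift $s$. Then $U(s(\theta))$ is the uniform limit of $u(t,m(t)\theta)$, so $s$ is continuous. By item 2, $M$ is bounded, and by item 1, $s=-\ln\alpha$. Thus $\alpha$ is continuous. The second term of \eqref{Lambda} is continuous, hence so is the first, which is a multiple of
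$$
\int(x\cdot\theta-2)_+e^{x\cdot\theta}u(1,x)dx .
$$
By Dini's theorem, this integral converges uniformly in $\theta$. Inequality \eqref{net} then gives \eqref{tail}.\qed

\section{Regularity in the angular variable}\label{s5}

From now on the assumptions of Theorem \ref{thm2} are in force. In particular, \eqref{conv} holds with $s^\infty$ continuous. We write $\Omega^\beta$ for a product of $|\beta|$ rotation fields $x_i\partial_j-x_j\partial_i$. These fields commute with $\Delta$ and span the tangent spaces of the spheres.

\begin{lm}\label{llin}
Suppose that $(1+z_+)^4|c(t,x)-f'(U(z+s^\infty))|\to0$ uniformly as $t\to+\infty$. There is $\sigma\in C^\infty(\Sp)$ such that, for each $\gamma\ge0$, the function $\Psi=t^{-\gamma}H(z+\sigma)$ satisfies
$$
\partial_t\Psi-\Delta\Psi-c\Psi\ge\tfrac12t^{-\gamma}\omega(z+\sigma)\quad\hbox{for $z\le t^\delta$ and large $t$.}
$$
\end{lm}
\pf Take $\sigma$ smooth and so close to $s^\infty$ that $|c-f'(U(z+\sigma))|\,H(z+\sigma)\le\frac14\omega(z+\sigma)$ for large $t$. Then use \eqref{comp} and Lemma \ref{lH}.\qed

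By \eqref{conv} and Proposition \ref{pup}, the lemma applies to $c=f'(u)$.

\begin{prop}\label{pang}
For all $\beta$ and $n$, we have $|\Omega^\beta u|\le C_{\beta,n}p_n$ for $t\ge2$. Moreover $s^\infty\in C^\infty(\Sp)$.
\end{prop}
\pf By \eqref{heat} and interior parabolic estimates, $e^{|x|}\Omega^\beta u$ is rapidly decreasing in $x$, locally uniformly in $t\ge1$. We prove that $|\Omega^\beta u|\le Cp(z)$ by induction on $|\beta|$. The case $|\beta|=0$ is Proposition \ref{pup}. The function $w=\Omega^\beta u$ solves
$$
\partial_tw-\Delta w-f'(u)w=F_\beta,
$$
where each term of $F_\beta$ contains at least two derivatives of $u$ of lower order. Hence $|F_\beta|\le A_0p(z)^2$ for some $A_0$.

Let $\sigma$ be given by Lemma \ref{llin}. We claim that $|w|\le AH(z+\sigma)$ for $t\ge T$, if $T$ and then $A\ge A_0$ are chosen large. This holds on $[T,T+1]$. If it holds on $[T,t^*]$, then \eqref{step} gives $|w|\le CAp(z)$ on $[T,t^*+1]$, with $C$ independent of $T$, $t^*$ and $A$. Apply Lemma \ref{lhalf} with $F=F_\beta-g'(u)w$. For $z\ge t^\delta$ and $T+1\le t\le t^*+1$,
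$$
e^z|w|\le\big(C_T+CAT^{-1/3}+CAt^{-\delta}\ln(1+t)\big)z\le Ae^zH(z+\sigma).
$$
In $\{z\le t^\delta\}$, Lemma \ref{llin} and the bound $p^2\le C\omega$ show that $AH(z+\sigma)$ is a supersolution of the equations for $w$ and $-w$. This proves the claim. Item 3 of Lemma \ref{lhalf} then improves $p$ into $p_n$.

For a rotation $R$, we have $\alpha(R\theta)=\Lambda_\theta[u(\cdot,R\,\cdot)]$. The bounds just obtained, together with \eqref{data}, allow us to differentiate \eqref{Lambda} in $R$ any number of times. So $\alpha$ is smooth, and it is positive.\qed

\section{The expansion to all orders}\label{s6}

\subsection{Formal solutions}

Set $\mu=t^{-1/2}$, $\lambda=t^{-1}\ln t$ and $D=t\partial_t$. Then $D\mu=-\mu/2$ and $D\lambda=-\lambda+\mu^2$, so $D$ acts on formal power series in $(\mu,\lambda)$. We give $\mu^i\lambda^j$ the weight $i+2j$, and denote by $h^{(n)}$ the part of weight $n$ of a series $h$. It is the product of $t^{-n/2}$ and a polynomial in $\ln t$ of degree at most $n/2$. It is divisible by $\mu$ exactly when this degree is less than $n/2$.

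Let $q=r/t=2+\mu^2z-k\lambda$ and $\kappa=(N-1)(N-3)/4$. In the variables $(t,z,\Theta)$, equation \eqref{KPP} reads
\begin{equation}\label{in}
u_{zz}+2u_z+f(u)=\mu^2\Big(Du+\Big(k-\frac{N-1}q\Big)u_z-\frac{\mu^2}{q^2}\Delta_\Theta u\Big).
\end{equation}
For $v=(q/2)^{(N-1)/2}e^zu$, it becomes
\begin{equation}\label{v}
v_{zz}=\mu^2\Big(Dv+kv_z-\frac32v-\frac{\mu^2}{q^2}(\Delta_\Theta-\kappa)v\Big)+(q/2)^{(N-1)/2}e^zg(u).
\end{equation}
If we drop the last term and set $v=\mu^{-1}W(t,\xi,\Theta)$ with $\xi=\mu z$, we obtain
\begin{equation}\label{out}
(D+\LL)W=-k\mu W_\xi+\frac{\mu^2(\Delta_\Theta-\kappa)W}{(2+\mu\xi-k\lambda)^2},\qquad\LL=-\partial_{\xi\xi}-\frac\xi2\partial_\xi-1 .
\end{equation}
Let $\phi_0=\xi e^{-\xi^2/4}$ and $\phi_j=\partial_\xi^{2j}\phi_0$. Conjugation by $e^{\xi^2/8}$ turns $\LL$ into the harmonic oscillator $-\partial_{\xi\xi}+\xi^2/16-3/4$. The Dirichlet spectrum of $\LL$ on $(0,+\infty)$ consists of the simple eigenvalues $j=0,1,\dots$, with eigenfunctions $\phi_j$.

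In the next two definitions, rapid decrease is required of all derivatives. Let $\YY$ be the space of smooth $W(\xi,\Theta)$, $\xi\ge0$, such that $e^{\xi^2/8}W$ is rapidly decreasing. Let $\XX$ be the space of smooth $h(z,\Theta)$ such that $h$ is rapidly decreasing as $z\to-\infty$ and $e^zh-P$ is rapidly decreasing as $z\to+\infty$, for some polynomial $P$ in $z$ with coefficients in $C^\infty(\Sp)$. We call $P$ the polynomial part of $e^zh$.

\begin{lm}\label{lode}
\begin{enumerate}
\item For $F\in\XX$, the equation $-h''-2h'-f'(U(z+s^\infty))h=F$ has a solution in $\XX$. It is unique up to adding $c(\Theta)U'(z+s^\infty)$.
\item Let $F$ and $B$ be of weight $n\ge1$ and divisible by $\mu$, with coefficients in $\YY$ and $C^\infty(\Sp)$ respectively. Then the problem $(D+\LL)W=F$, $W|_{\xi=0}=B$, has a solution of weight $n$ with coefficients in $\YY$. It is unique if $n$ is odd, and unique up to adding $c(\Theta)t^{-j}\phi_j$ if $n=2j$.
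\end{enumerate}
\end{lm}
\pf 1. The shift by $s^\infty$ preserves $\XX$, so we may consider $L_0h=F$. By \eqref{fact}, a solution is
$$
h(z)=-\psi(z)\int_0^z\frac1{e^{2y}\psi(y)^2}\int_{-\infty}^ye^{2x}\psi(x)F(x)\,dx\,dy .
$$
It is rapidly decreasing at $-\infty$, because $\psi\sim ce^{\nu z}$. At $+\infty$, $e^zh$ has polynomial growth and $(e^zh)''=g'(U)e^zh-e^zF$. Two integrations show that $h\in\XX$. Homogeneous solutions that are not multiples of $\psi$ are unbounded at $-\infty$.

2. Subtracting $Be^{-\xi^2/4}$, we may assume $B=0$. After factoring out $t^{-n/2}$, the operator is $\partial_{\ln t}+\LL-n/2$, acting on polynomials in $\ln t$. On the spectral complement of its kernel, $\LL-n/2$ is invertible. Its inverse preserves $\YY$, by the standard regularity and decay estimates for the harmonic oscillator. Since $\partial_{\ln t}$ is nilpotent, we can solve there uniquely, without raising the degree. If $n=2j$, the component along $\phi_j$ is found by integrating in $\ln t$. This introduces a free constant and raises the degree from at most $j-1$ to at most $j$.\qed

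We now construct a formal solution $\hat u$ of \eqref{in} and a formal solution $W$ of \eqref{out}. We start from
$$
\hat u^{(0)}=U(z+s^\infty),\qquad W^{(0)}=\alpha\phi_0,
$$
and look for the other coefficients in $\XX$ and $\YY$. Let $P$ be the polynomial part of the series $(q/2)^{(N-1)/2}e^z\hat u$, so that $P^{(0)}=\alpha(z+s^\infty+K)$. We impose
\begin{equation}\label{match}
W|_{\xi=0}=\mu P|_{z=0},\qquad W_\xi|_{\xi=0}=P_z|_{z=0}.
\end{equation}
These conditions hold at weight $0$. Suppose that all terms of weight less than $n$ are known. The right-hand sides of \eqref{out} and of the first condition in \eqref{match} are divisible by $\mu$, and their parts of weight $n$ are known. Item 2 of Lemma \ref{lode} gives $W^{(n)}$. Item 1 then gives $\hat u^{(n)}$, up to a multiple of $U'(z+s^\infty)$. The polynomial part of $e^zU'(z+s^\infty)$ has slope $-\alpha\neq0$, so the second condition in \eqref{match} fixes this multiple.

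The result depends on a free sequence $\ba=(a_j)_{j\ge1}$ in $C^\infty(\Sp)$. Here $a_j$ is the component along $\phi_j$ of the coefficient of $\mu^{2j}$ in $W$. Adding $c$ to $a_j$ leaves $W^{(n)}$ unchanged for $n<2j$, and adds $ct^{-j}\phi_j$ to $W^{(2j)}$.

The two series agree in the overlap region:
\begin{equation}\label{overlap}
P=\sum_{i\ge0}\frac{\mu^{i-1}z^i}{i!}\,\partial_\xi^iW|_{\xi=0}.
\end{equation}
Indeed, the last term of \eqref{v} has zero polynomial part. So both sides of \eqref{overlap} solve \eqref{v} without that term. By \eqref{match} they have the same Cauchy data at $z=0$, and they coincide by induction on the weight. It follows that the polynomial part of $e^z\hat u^{(n)}$ has degree at most $n+1$.

\subsection{The universal coefficients}\label{s6.2}

Since $U'(0)\ne0$, there is a unique series $\Sigma=\sum\sigma_{ij}(\Theta)\mu^i\lambda^j$, with $\sigma_{00}=s^\infty$, such that $\hat u|_{z=-\Sigma}=U(0)$. Expand $\hat u$ in the variable $\zeta=z+\Sigma$. Modulo $\mu^2$, equation \eqref{in} is the equation of the wave. By the uniqueness in item 1 of Lemma \ref{lode}, we therefore have
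\begin{equation}\label{recentre}
\hat u=U(\zeta)+\mu^2\tilde U,\qquad\tilde U=\sum\mu^i\lambda^jU_{ij}(\zeta,\Theta),\qquad U_{ij}\in\XX,\quad U_{ij}(0,\Theta)=0 .
\end{equation}
Inserting this in \eqref{in} gives
$$
-L_0\tilde U\equiv\Big(D\Sigma+k-\frac{N-1}{2-k\lambda}\Big)U'\pmod{\mu^2}.
$$
So the assertion of Theorem \ref{thm2} on $U_{0j}$ and $U_{1j}$ will follow from the one on $\sigma_{0j}$ and $\sigma_{1j}$.

Set $S=\Sigma-s^\infty$, $K'=K+s^\infty$ and $B=(1-k\lambda/2)^{(N-1)/2}e^{-S}$. By \eqref{recentre}, $P\equiv\alpha B(z+S+K')$ modulo $\mu^2$. Write $W=\alpha\sum\mu^i\lambda^jW_{ij}$. Then \eqref{match} gives
\begin{equation}\label{red1}
\sum\mu^i\lambda^jW_{ij}'(0)\equiv B\pmod{\mu^2},\qquad\sum\mu^i\lambda^jW_{ij}(0)\equiv\mu B(S+K')\pmod{\mu^3}.
\end{equation}
By \eqref{out}, $(\LL-j)W_{0j}=0$, so $W_{0j}$ is a multiple of $\phi_j$. The next two powers of $\mu$ give
\begin{equation}\label{red2}
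\begin{array}{l}
(\LL-j-\frac12)W_{1j}=-kW_{0j}',\\[1mm]
(\LL-j-1)W_{2j}+(j+1)W_{0,j+1}+kW_{1j}'\in\hbox{span}(\phi_0,\dots,\phi_j).
\end{array}
\end{equation}
Starting from $W_{00}=\phi_0$, relations \eqref{red1} and \eqref{red2} determine in turn $W_{1j}$, $\sigma_{1j}$, $W_{2j}(0)$, $W_{0,j+1}$ and $\sigma_{0,j+1}$. Here $W_{0,j+1}$ is fixed by the solvability condition at the eigenvalue $j+1$. Only $N$ and $K'$ enter this recursion.

For $h\in\RR$, replace $(W_{1j},W_{2j})$ by $(W_{1j}+hW_{0j}',W_{2j}+hW_{1j}')$. Since $\partial_\xi\LL=(\LL-\frac12)\partial_\xi$ and $\phi_j''(0)=0$, this preserves \eqref{red1} and \eqref{red2}, with the same $S$ and with $K'+h$ in place of $K'$. Hence $S$ modulo $\mu^2$ depends only on $N$, and we may compute it with $K'=0$.

For $b$ near $3/2$, let $Y_b$ be the solution of $(\LL+1-b)Y_b=0$ with Gaussian decay and $Y_b(0)=1$. It is a multiple of $e^{-\xi^2/8}D_{2b-1}(\xi/\sqrt2)$, where $D_{2b-1}$ is the parabolic cylinder function. The values of this function and of its derivative at $0$ \cite[\S12.2]{DLMF} give the first formula below. The other two follow by integrating the equation against $1$ and $\xi^2$:
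$$
Y_b'(0)=-\frac{\Gamma(1-b)}{\Gamma(\frac12-b)},\qquad\int_0^\infty Y_b=\frac{\Gamma(1-b)}{\Gamma(\frac32-b)},\qquad\int_0^\infty\xi^2Y_b=\frac{2\Gamma(1-b)}{\Gamma(\frac52-b)}.
$$
We have $Y_{3/2}=\phi_0'$ and $W_{10}(0)=0$, so $W_{10}=-k\,\partial_bY_b|_{b=3/2}$. Therefore
$$
W_{10}'(0)=\int_0^\infty W_{10}=-2k\sqrt\pi,\qquad\int_0^\infty\xi^2W_{10}=-8k\sqrt\pi(1-\ln2).
$$
By \eqref{red1}, $\sigma_{10}=2k\sqrt\pi$ and $W_{20}(0)=2k\sqrt\pi$.

Write $W_{01}=c\phi_1$. We integrate the second relation of \eqref{red2}, for $j=0$, against $\xi^3-6\xi$. This polynomial is orthogonal to $\phi_0$ and is annihilated by the adjoint of $\LL-1$. We find
$$
6W_{20}(0)+12\sqrt\pi\,c-k\int_0^\infty(3\xi^2-6)W_{10}=0,
$$
that is, $c=-k-k^2(1-2\ln2)$. As $\phi_1'(0)=-3/2$, \eqref{red1} gives
$$
-\sigma_{01}=-\frac32c+\frac{(N-1)k}4=k^2(2-3\ln2)+\frac34k=b_N .
$$

\subsection{Comparison with the true solution}

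Fix a large integer $J$, and truncate $\hat u$ and $W$ at weight $J$. Define a function $u^\ba$ as follows:
\begin{itemize}
\item it equals $1$ for $z\le-t^\delta$;
\item it equals the truncation of $\hat u$ for $|z|\le t^\delta/2$;
\item for $z\ge t^\delta$, the function $v^\ba:=(q/2)^{(N-1)/2}e^zu^\ba$ equals $\mu^{-1}$ times the truncation of $W$.
\end{itemize}
In between, we interpolate with a smooth cut-off in $z/t^\delta$. Then, for all $\beta$ and $n$, and for large $t$,
\begin{equation}\label{res}
|\Omega^\beta u^\ba|\le Cp_n,\qquad\big|\Omega^\beta\big(\partial_tu^\ba-\Delta u^\ba-f(u^\ba)\big)\big|\le Ct^{-J/4}p_n .
\end{equation}
To see this, use the degree bound that follows \eqref{overlap}. For $|z|\le t^\delta$, a term of weight $l\ge1$ is $O(t^{-(1/2-\delta)l}(\ln t)^lp(z))$. This gives the first bound there. It also controls the residual of the truncation of $\hat u$, whose terms have weight larger than $J$. For $z\ge t^\delta/2$, the residual of \eqref{out} is $O(\mu^J)$ times a Gaussian in $\xi$, up to logarithms. The nonlinear term is $O(p^2)$, which is smaller than any power of $t$ times $p_n$. In the right transition region, \eqref{overlap} and Taylor's formula show that the two expressions for $v^\ba$ differ by $O(t^{-J/2+\delta(J+2)}(\ln t)^{J+1})$, together with their derivatives. In the left one, the difference is smaller than any power of $t$.

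The functions $a_j$ will be selected by the following expansion for the heat equation.

\begin{lm}\label{lline}
Let $b>1$, with $2b$ not an integer. Let $E$ be a bounded solution of $E_t-E_{\rho\rho}=F$ for $t\ge T$, $\rho>0$. Assume that $E(T,\cdot)$ is rapidly decreasing, that $|E(t,0)|\le Ct^{-b}$, and that $|F|\le C_nt^{-b-1}(1+\rho/\sqrt t)^{-n}$ for all $n$. Then, uniformly in $\rho\ge0$,
$$
E(t,\rho)=\sum_{0\le j<b-1}c_jt^{-1-j}\phi_j(\rho/\sqrt t)+O(t^{-b}).
$$
The $c_j$ are absolutely convergent integrals of $E(T,\cdot)$, $E(\cdot,0)$ and $F$ against polynomials.
\end{lm}
\pf Use \eqref{rep} in dimension one. The times $\tau\ge t/2$ contribute $O(t^{-b})$. Let $l$ be the integer with $l<2b<l+1$. For $\tau\le t/2$, Taylor's formula for $G_{t-\tau}(\rho-\eta)-G_{t-\tau}(\rho+\eta)$ gives
$$
\KK_{t-\tau}(\rho,\eta)=\sum_{2j+1<l}h_j(\tau,\eta)\,t^{-1-j}\phi_j(\rho/\sqrt t)+O\big(t^{-(l+1)/2}(\sqrt\tau+\eta)^l\big).
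$$
Here $h_j$ is a polynomial in $(\tau,\eta)$, homogeneous of degree $2j+1$ in $(\sqrt\tau,\eta)$. The corresponding formula for $\partial_\eta\KK_{t-\tau}(\rho,0)$ has remainder $O(t^{-(l+1)/2}\tau^{(l-1)/2})$. The remainders contribute
$$
O\Big(t^{-(l+1)/2}\Big(1+\int_T^{t/2}\tau^{(l-1)/2-b}d\tau\Big)\Big)=O(t^{-b}).
$$
In the $j$-th term, the time integrand is $O(\tau^{j-b})$, and $j+1<b$. Extending the integral from $t/2$ to $+\infty$ therefore costs $O(t^{-b})$ as well.\qed

\begin{prop}\label{piter}
Let $0\le\gamma\le J/4-2$, and suppose that $|u-u^\ba|\le Ct^{-\gamma}p(z)$ for large $t$. Then, after changing at most one $a_j$, the same estimate holds with $\gamma+\delta/2$ in place of $\gamma$.
\end{prop}
\pf Choose $\e\in(0,\delta/4)$ such that $b=\gamma+\frac32-2\e$ satisfies $2b\notin\mathbb N$. By Proposition \ref{pang} and \eqref{res}, $|\Omega^\beta(u-u^\ba)|\le Cp_n$ for all $\beta$ and $n$. Interpolating on each sphere between this bound and the assumption gives
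$$
|\Omega^\beta(u-u^\ba)|\le Ct^{-\gamma+\e}p_n\quad\hbox{for all }\beta,n .
$$

\noindent{\bf 1. The region ahead of the front.} Consider $E=t^{-3/2}(v-v^\ba)$ as a function of $t$, $\Theta$ and $\rho=r-2t=z-k\ln t\ge0$. It is a constant multiple of $r^{(N-1)/2}e^\rho(u-u^\ba)$, so
$$
E_t-E_{\rho\rho}=r^{-2}(\Delta_\Theta-\kappa)E+O\big(p(z)|E|\big)+O\big(t^{-1-J/4}(1+\rho/\sqrt t)^{-n}\big).
$$
The first term on the right is $O(t^{-3-\gamma+\e}(1+\rho/\sqrt t)^{-n})$. The second is $O(t^{-3/2-\gamma+\e-k}(\ln t)^2e^{-\rho/2})$. Moreover $|E(t,0)|\le Ct^{-b}$. The angular derivatives of these quantities obey the same bounds. Lemma \ref{lline} thus gives smooth functions $c_j(\Theta)$ such that
\begin{equation}\label{modes}
v-v^\ba=\sum_{0\le j<\gamma+1/2-2\e}c_j(\Theta)\,t^{1/2-j}\phi_j(\rho/\sqrt t)+O(t^{-\gamma+2\e}).
\end{equation}
For $\rho$ of order $\sqrt t$, the left-hand side is $O(t^{1/2-\gamma})$. Hence $c_j=0$ for $j<\gamma$. If $\gamma=0$, we also have $c_0=0$, because $v$ and $v^\ba$ are both equivalent to $\alpha z$ at $z=t^\delta$.

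At most one term is left in \eqref{modes}, and its index satisfies $j\ge\max(1,\gamma)$. Replace $a_j$ by $a_j+c_j$. For $z\ge t^\delta$, this adds
$$
c_jt^{1/2-j}\phi_j(z/\sqrt t)+O(t^{-j+\e})
$$
to $v^\ba$. Since $z-\rho=k\ln t$, we now have $v-v^\ba=O(t^{-\gamma+2\e})$ for $z\ge t^\delta$. Consequently
$$
|u-u^\ba|\le Ct^{-\gamma+2\e}e^{-z}\le Ct^{-\gamma-\delta/2}p(z)\quad\hbox{for }z\ge t^\delta .
$$

\noindent{\bf 2. The region $z\le t^\delta$.} With the new sequence, $w=u-u^\ba$ solves
$$
\partial_tw-\Delta w-cw=O(t^{-J/4+4\delta}\omega(z)),\qquad c=\int_0^1f'(u^\ba+\tau w)d\tau .
$$
Both $u$ and $u^\ba$ are $O(p(z))$, and both approach $U(z+s^\infty)$ uniformly. So Lemma \ref{llin} applies. For large $A$, the function $At^{-\gamma-\delta/2}H(z+\sigma)$ is a supersolution for $\pm w$. It lies above $|w|$ at a fixed large time and, by step 1, on $z=t^\delta$. The comparison principle concludes the proof.\qed

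\noindent{\bf Proof of Theorem \ref{thm2} and Corollary \ref{cor}.} Given $\bar\gamma>0$, take $J\ge4\bar\gamma+12$ large. The assumption of Proposition \ref{piter} holds with $\gamma=0$ and $\ba=0$. After finitely many applications, we obtain $\ba$ such that $u=u^\ba+O(t^{-\bar\gamma})$ uniformly in $x$.

Let $n<2\bar\gamma$. For $|z|\le t^\delta/2$, \eqref{expansion} follows from \eqref{recentre} and Taylor's formula. Elsewhere, $u^\ba$ and the explicit terms of \eqref{expansion} are both equal to $1$, or both to $0$, up to errors smaller than any power of $t$. By uniqueness of asymptotic expansions, the coefficients do not depend on $\bar\gamma$. Their universality and the values of $\sigma_{10}$ and $\sigma_{01}$ were established in Section \ref{s6.2}.

Finally, Proposition \ref{pang} and interior parabolic estimates bound all the derivatives $\partial_r^i\Omega^\beta u$ on $\{|z|\le L\}$, for every $L$. By interpolation, $u-u^\ba=O(t^{1-\bar\gamma})$ in every space $C^n([-L,L]\times\Sp)$. As $U'<0$, the corollary follows from \eqref{recentre} and the implicit function theorem.\qed

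\section{Discussion}\label{s7}

Theorem \ref{thm2} also holds for front-like data in dimension one. Assume that $\liminf_{x\to-\infty}u_0>0$, and impose the decay of $u_0$ only as $x\to+\infty$. We then set $z=x-m(t)$ for all $x\in\RR$, and use only the direction $\theta=1$. Lemmas \ref{lhalf} and \ref{lline} concern the region $x\ge2t$ and are unchanged. The ball $\{z\le t^\delta\}$ becomes a half-line, on which the comparison principle holds for bounded functions. The fixed ball at the end of the proof of Proposition \ref{plow} becomes a left half-line, on which $u\to1$ uniformly. Nothing else changes. This gives the expansions of the shift and of the profile predicted in \cite{Gra}, with the predicted powers of $\ln t$ and the universality of the leading ones.

The two conditions on $M$ in Theorem \ref{thm1} coincide when $N=1$, where they reduce to Bramson's condition in each direction. They differ when $N\ge2$. Take distinct unit vectors $\theta_n$ converging to a limit different from all of them, and set
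$$
u_0=\sum_nR_n^{-1}e^{-R_n}\un_{B_1(R_n\theta_n)}.
$$
The $n$-th ball contributes an amount of order $e^{-R_n|\theta-\theta_n|^2/2}$ to $M(\theta)$. If $R_n$ grows fast enough, $M$ is bounded but not continuous. The solution then converges to a wave along every ray, but not uniformly.

Formula \eqref{Lambda} expresses $e^{-s^\infty}$ through a first moment of the solution, in the spirit of the moment identities of \cite{BBD}. It is not explicit in terms of $u_0$, since it involves $u$ at all times. We have not determined whether $s^\infty$ is analytic when $f$ is, nor the weakest decay of $u_0$ under which \eqref{expansion} holds to a given finite order. The degenerate case $f'(1)=0$ is not covered either.

\end{document}
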